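\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem*{MainTh}{Theorem \ref{th main}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cart}{\mathsf{Cart}}
\newcommand{\Diff}{\mathsf{Diff}}
\newcommand{\spre}{\mathsf{sPre}(\mathsf{Cart})}
\newcommand{\DPrin}{\mathsf{DiffPrin}_G}
\newcommand{\IPrin}{\mathsf{Prin}^{\infty}_G}

\title[Path Components of Principal Infinity Bundles]
{Path Components of Principal Infinity Bundles over Diffeological Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give an elementary proof of Minichiello's theorem that, for a diffeological group $G$, the diffeological principal $G$-bundles and the $G$-principal $\infty$-bundles over a diffeological space form categories with weakly equivalent nerves. We evaluate an $\infty$-bundle on $\R^0$, take path components, and equip the resulting set with its evident plots. This retracts one category onto the other. The proof needs no cocycles, classifying stacks, model structures, descent or sheafification.
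\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

There are two natural notions of principal bundle with a diffeological structure group $G$ over a diffeological space $X$. In diffeology \cite{IZ}, the total space $P$ is a diffeological space, and the shear map $P \times G \to P \times_X P$ is a diffeomorphism. In the theory of principal $\infty$-bundles of Nikolaus, Schreiber and Stevenson \cite{NSSa, NSSb}, the total space is a simplicial (pre)sheaf, and the shear map need only be a local weak equivalence. Write $\DPrin(X)$ and $\IPrin(X)$ for the two categories of bundles. Minichiello \cite[Theorem 6.8]{Min} showed that their nerves are weak homotopy equivalent. We prove this in the following more precise form.

\begin{MainTh}
Let $X$ be a diffeological space and $G$ a diffeological group. The inclusion $\DPrin(X) \hookrightarrow \IPrin(X)$ has a left adjoint, and on nerves it is the inclusion of a strong deformation retract. In particular,
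\[
N\IPrin(X) \simeq N\DPrin(X).
\]
\end{MainTh}

Bundle projections are understood to be locally surjective. For $\infty$-bundles this is tacit in \cite{Min}, and the statement is false without it, see Remark \ref{rem surjective}.

The left adjoint sends $P$ to the set $LP = \pi_0 P(\R^0)$. Each simplex of $P(U)$ gives a function $U \to LP$ by restriction to the points of $U$, and these functions generate a diffeology. The functor $L$ preserves fiber products over diffeological spaces, because a plot is determined by its values. It inverts local weak equivalences, because $\R^0$ has no nontrivial covers. Hence it turns the axioms of a principal $\infty$-bundle into those of a diffeological principal bundle, and the map $P \to LP$ supplies the homotopy.

We know of two earlier proofs, both of which pass through the classifying stack $\mathbf{B}G$. The proof in \cite{Min} classifies diffeological bundles by plotwise cocycles, using the triviality of bundles over cartesian spaces. It then identifies the nerve of the cocycle groupoid with the derived mapping space from $X$ to $\mathbf{B}G$, using Dugger's cofibrant replacement and \v{C}ech descent for $\mathbf{B}G$, and concludes with the classification theorem of \cite{NSSb}. Clough \cite[Theorem 5.2.9 and Corollary 5.2.10]{Clo} gave a much shorter proof of the comparison with the mapping space. He works in the $\infty$-topos of differentiable sheaves, and uses descent and results of Garner and Lack \cite{GL} on quasitoposes to show that the fiber of a map $X \to \mathbf{B}G$ agrees with its associated diffeological space. To reach the nerve of $\IPrin(X)$ from there, one still needs the classification theorem. Our proof compares the two categories directly, and assumes only basic facts about nerves and about path components of simplicial sets.

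Its ingredients have precedents. On presheaves of sets, $L$ is the usual reflection onto concrete sheaves, see Baez and Hoffnung \cite{BH}, and Lemma \ref{lem pullbacks} is then an instance of a general property of such reflections \cite{GL}. The idea of applying this reflection to a total space appears in Clough's proof. The idea of extracting a torsor from a simplicial object by taking the sheaf of path components appears in Jardine's work \cite[Section 2.1]{Jar}. Our contribution is the observation that both steps can be done at once on $\R^0$, where they can be checked by hand, and that this already proves the theorem.

Section \ref{section spaces} constructs $L$ and proves its two properties. Section \ref{section bundles} recalls the two kinds of bundle. Section \ref{section main} proves the theorem and shows, as a complement, that $P \to LP$ is a local weak equivalence for every principal $\infty$-bundle $P$.

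\section{Diffeological Spaces and Simplicial Presheaves} \label{section spaces}

Let $\cart$ be the category of \textbf{cartesian spaces}, that is, manifolds diffeomorphic to some $\R^n$, with smooth maps. The letters $U$ and $V$ denote cartesian spaces. We write $* = \R^0$, and view a point $u \in U$ as a map $u : * \to U$. A statement holds \textbf{locally} on $U$ if every point has a cartesian open neighborhood on which it holds. One could equally use good open covers, as in \cite{Min}, since every open cover of $\R^n$ is refined by a cover by open boxes, which is good.

\begin{Def}
A \textbf{diffeological space} is a set $Y$ with a class of functions $U \to Y$, called \textbf{plots}, that contains all functions $* \to Y$, is closed under precomposition with smooth maps, and contains every function that is locally a plot. A function between diffeological spaces is \textbf{smooth} if it takes plots to plots. This defines the category $\Diff$. A smooth map is a \textbf{subduction} if every plot of its target lifts locally to a plot of its source.
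\end{Def}

Taking $U = *$ shows that subductions are surjective. An injective subduction is a diffeomorphism, since its inverse takes plots to functions that are locally plots. A plot of a fiber product $Y_1 \times_Y Y_2$ is a pair of plots with the same composite to $Y$.

Let $\spre$ be the category of \textbf{simplicial presheaves}, meaning functors $\cart^{op} \to \mathsf{sSet}$. We regard a diffeological space $Y$ as the simplicial presheaf for which $Y(U)$ is the discrete simplicial set of plots $U \to Y$. This respects products and fiber products. For a simplex $s$ of a simplicial set, $[s]$ denotes its path component.

\begin{Def} \label{def L}
For a simplicial presheaf $A$, put $LA = \pi_0 A(*)$. A simplex $s$ of $A(U)$ determines a function
\[
\overline{s} : U \to LA, \qquad \overline{s}(u) = [u^* s].
\]
The \textbf{plots} of $LA$ are the functions that are locally of the form $\overline{s}$.
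\end{Def}

The function $\overline{s}$ depends only on $[s]$, so we may always take $s$ to be a vertex. For a smooth map $h : V \to U$ we have $\overline{s} \circ h = \overline{h^* s}$. This gives the second axiom of a diffeology, and the other two hold by construction. The same two observations show that
\[
\eta_A : A \to LA, \qquad s \mapsto \overline{s},
\]
is a map of simplicial presheaves. A map $f : A \to B$ induces the function $Lf[a] = [f(a)]$, and since $f$ commutes with each $u^*$,
\begin{equation} \label{eq natural}
Lf \circ \overline{s} = \overline{f(s)}.
\end{equation}
Thus $Lf$ is smooth, $L : \spre \to \Diff$ is a functor, and $\eta$ is natural.

If $Y$ is a diffeological space, then $\pi_0 Y(*)$ is its underlying set and $\overline{s} = s$ for every plot $s$. Consequently
\begin{equation} \label{eq retract}
LY = Y, \qquad \eta_Y = 1_Y, \qquad L\eta_A = 1_{LA}.
\end{equation}
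By (\ref{eq natural}), a map of simplicial presheaves $f$ between two diffeological spaces is postcomposition with the smooth map $Lf$. So $\Diff$ is a full subcategory of $\spre$, on which $L$ is the identity.

\begin{Lemma} \label{lem pullbacks}
Let $f : A \to Y$ and $f' : B \to Y$ be maps of simplicial presheaves, where $Y$ is a diffeological space. Then the canonical smooth map
\[
L(A \times_Y B) \to LA \times_Y LB
\]
is a diffeomorphism. In particular, taking $Y = *$, the functor $L$ preserves binary products.
\end{Lemma}

\begin{proof}
Since $Y(*)$ is discrete, $A(*)$ and $B(*)$ are the disjoint unions of their fibers $A_y$ and $B_y$ over the points $y \in Y$, and $(A \times_Y B)(*) = \coprod_y A_y \times B_y$. As $\pi_0$ preserves disjoint unions and binary products, the map is bijective.

A plot of the target is locally a pair $(\overline{s}, \overline{t})$, for vertices $s$ of $A(V)$ and $t$ of $B(V)$ with $Lf \circ \overline{s} = Lf' \circ \overline{t}$. By (\ref{eq natural}), this equation says that $f(s) = f'(t)$ in $Y(V)$. Hence $(s,t)$ is a vertex of $(A \times_Y B)(V)$, and $\overline{(s,t)}$ lifts $(\overline{s}, \overline{t})$. The map is therefore an injective subduction.
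\end{proof}

Next we recall the local notions that enter the definition of an $\infty$-bundle, following \cite[Section 6]{DI}. Fix a fibrant replacement functor $R$ for simplicial sets, so that $RK$ is a Kan complex and $\pi_0 K \cong \pi_0 RK$ naturally in $K$.

\begin{Def} \label{def local}
Let $f : A \to B$ be a map of simplicial presheaves, and consider commutative squares
\[
\begin{tikzcd}
\Lambda^n_k \arrow[r] \arrow[d, hook] & A(U) \arrow[d, "f"] \\
\Delta^n \arrow[r] & B(U)
\end{tikzcd}
\quad (n \geq 1),
\qquad\qquad
\begin{tikzcd}
\partial\Delta^n \arrow[r] \arrow[d, hook] & RA(U) \arrow[d, "Rf"] \\
\Delta^n \arrow[r] & RB(U)
\end{tikzcd}
\quad (n \geq 0).
\]
We call $f$
\begin{itemize}
\item a \textbf{local fibration} if every square of the first kind has a lift locally on $U$;
\item a \textbf{local weak equivalence} if every square of the second kind has, locally on $U$, a diagonal for which the upper triangle commutes and the lower one commutes up to homotopy relative to $\partial \Delta^n$;
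\item \textbf{locally surjective} if every element of every $\pi_0 B(U)$ is locally of the form $[f(s)]$.
\end{itemize}
\end{Def}

\begin{Lemma} \label{lem inverts}
The functor $L$ takes locally surjective maps to subductions, and local weak equivalences to diffeomorphisms.
\end{Lemma}

\begin{proof}
Let $f : A \to B$ be locally surjective. A plot of $LB$ is locally of the form $\overline{t}$, and after shrinking further we have $[t] = [f(s)]$ for some $s$. Then $\overline{t} = Lf \circ \overline{s}$ by (\ref{eq natural}), so $Lf$ is a subduction.

Now let $f$ be a local weak equivalence. The case $n = 0$ of the definition says that $f$ is locally surjective, so it remains to show that $Lf$ is injective. Suppose that two vertices $a, a'$ of $RA(*)$ map into the same component of the Kan complex $RB(*)$. Their images are then joined by an edge, which gives a square with $n = 1$ and $U = *$. The only neighborhood of the point of $*$ is $*$ itself, so the diagonal is an edge of $RA(*)$ joining $a$ to $a'$.
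\end{proof}

\section{Principal Bundles and Principal Infinity Bundles} \label{section bundles}

Fix a diffeological space $X$ and a \textbf{diffeological group} $G$, that is, a group object in $\Diff$. In either $\Diff$ or $\spre$, a \textbf{$G$-object over $X$} is an object $P$ with a right action $P \times G \to P$ and a $G$-invariant map $p : P \to X$. Its \textbf{shear map} is
\[
\sigma_P : P \times G \to P \times_X P, \qquad (a,g) \mapsto (a, a \cdot g).
\]
Morphisms of $G$-objects over $X$ are the equivariant maps over $X$.

\begin{Def} \label{def diff bundle}
A \textbf{diffeological principal $G$-bundle} is a $G$-object over $X$ in $\Diff$ for which $p$ is a subduction and $\sigma_P$ is a diffeomorphism. These form the category $\DPrin(X)$.
\end{Def}

\begin{Def} \label{def infinity bundle}
A \textbf{$G$-principal $\infty$-bundle} is a $G$-object over $X$ in $\spre$ for which $p$ is a locally surjective local fibration and $\sigma_P$ is a local weak equivalence. These form the category $\IPrin(X)$.
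\end{Def}

Subductions are locally surjective, maps of discrete simplicial sets are Kan fibrations, and isomorphisms are local weak equivalences. So we have an inclusion of a full subcategory
\[
i : \DPrin(X) \hookrightarrow \IPrin(X).
\]
Both categories are large, and as usual their nerves are formed in a larger universe.

\begin{Rem} \label{rem surjective}
Local surjectivity is not listed in \cite[Definition 6.4]{Min}, but it has to be understood there. Otherwise the empty presheaf would be an initial object of $\IPrin(X)$, whose nerve would be contractible, whereas $N\DPrin(*)$ has fundamental group $G$. The classification by maps to $\mathbf{B}G$ used in \cite[Proposition 6.5]{Min} would fail in the same way. The condition is automatic for principal $\infty$-bundles as defined in \cite{NSSa}, where $X$ is the homotopy quotient of $P$ by $G$.
\end{Rem}

\section{Principal Infinity Bundles as Diffeological Principal Bundles} \label{section main}

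The main theorem now follows by applying $L$ to Definition \ref{def infinity bundle}.

\begin{Th} \label{th main}
Let $X$ be a diffeological space and $G$ a diffeological group. The inclusion $\DPrin(X) \hookrightarrow \IPrin(X)$ has a left adjoint, and on nerves it is the inclusion of a strong deformation retract. In particular,
\[
N\IPrin(X) \simeq N\DPrin(X).
\]
\end{Th}

\begin{proof}
Let $p : P \to X$ be a $G$-principal $\infty$-bundle. Since $LG = G$ and $LX = X$, Lemma \ref{lem pullbacks} gives
\[
L(P \times G) \cong LP \times G, \qquad L(P \times_X P) \cong LP \times_X LP.
\]
Applying $L$ to the action therefore yields a smooth map $LP \times G \to LP$, given by $[a] \cdot g = [a \cdot g]$. This is a right action for which $Lp : LP \to X$ is invariant, because the same is true of the action on $P(*)$. Its shear map is $L\sigma_P$. By Lemma \ref{lem inverts}, $Lp$ is a subduction and $L\sigma_P$ is a diffeomorphism. Thus $LP$ is a diffeological principal $G$-bundle. If $f$ is an equivariant map over $X$, then so is $Lf : [a] \mapsto [f(a)]$, and we obtain a functor
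\[
L : \IPrin(X) \to \DPrin(X), \qquad Li = 1.
\]

For a simplex $s$ of $P(U)$ and a plot $g : U \to G$ we have
\[
\overline{s \cdot g}\,(u) = [u^* s \cdot g(u)] = \overline{s}(u) \cdot g(u), \qquad Lp \circ \overline{s} = p(s).
\]
So $\eta_P$ is a morphism of $\infty$-bundles, and $\eta$ is a natural transformation $1 \Rightarrow iL$. The last two equations of (\ref{eq retract}) are the triangle identities of an adjunction $L \dashv i$ with unit $\eta$ and identity counit.

Finally, view $\eta$ as a functor $\IPrin(X) \times [1] \to \IPrin(X)$, as in \cite[Section 2]{Seg}. Its nerve is a homotopy
\[
N\IPrin(X) \times \Delta^1 \to N\IPrin(X)
\]
from the identity to $Ni \circ NL$. By (\ref{eq retract}), this homotopy is constant on $N\DPrin(X)$.
\end{proof}

\begin{Rem}
The retraction and the homotopy restrict to any full subcategory of $\IPrin(X)$ that contains $\DPrin(X)$. So the theorem is unchanged if total spaces are required to be simplicial sheaves, as in \cite{NSSb}, or if in Definition \ref{def local} one cover of $U$ is required to serve for all squares. It is also unchanged if the local fibration condition is dropped, since the proof never uses it.
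\end{Rem}

We end by showing that passing from $P$ to $LP$ loses no homotopical information. This was not needed above. We use the theorem of Dugger and Isaksen \cite[Theorem 6.15]{DI} that a map $A \to B$ is a local weak equivalence if and only if it induces isomorphisms on the sheaves associated to $\pi_0$ and to $\pi_n(-,s)$, for all $n \geq 1$, all $U$ and all vertices $s$ of $A(U)$.

\begin{Prop} \label{prop unit}
For every $G$-principal $\infty$-bundle $P$ over $X$, the map $\eta_P : P \to LP$ is a local weak equivalence.
\end{Prop}

\begin{proof}
The map $\eta_P$ is locally surjective by Definition \ref{def L}. Suppose that $s,t$ are vertices of $P(U)$ with $\overline{s} = \overline{t}$. Then $p(s) = p(t)$ by (\ref{eq natural}). Since $\sigma_P$ is locally surjective, locally there are a vertex $r$ of $P$ and a plot $g$ of $G$ with $[s] = [r]$ and $[t] = [r \cdot g]$. It follows that $\overline{r} = \overline{r} \cdot g$. As $G$ acts freely on $LP$, the plot $g$ is constant at the identity $e$, and so $[s] = [t]$ locally. Hence $\eta_P$ induces an isomorphism on sheaves of path components.

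Let $n \geq 1$, and let $\Pi$ be the sheaf of groups associated to $\pi_n(P,s)$. Because $G$ and $X$ are simplicially discrete, the isomorphism induced by $\sigma_P$ at the vertex $(s,e)$ is the diagonal $\Pi \to \Pi \times \Pi$. So $\Pi$ is trivial, as is the corresponding sheaf for $LP$.
\end{proof}

For sheaves of sets this recovers the geometric content of \cite[Theorem 5.2.9]{Clo} in the smooth case.

\begin{Cor}
Let $P$ be a $G$-torsor over $X$ in sheaves of sets on $\cart$, meaning that $p$ is locally surjective and $\sigma_P$ is an isomorphism. Then $P$ is isomorphic to the diffeological principal $G$-bundle $LP$.
\end{Cor}

\begin{proof}
Such a $P$ is a $G$-principal $\infty$-bundle, so Proposition \ref{prop unit} applies. A local weak equivalence between sheaves of sets is an isomorphism.
\end{proof}

\end{document}
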